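# Recognizing Sphere-of-Influence Graphs Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Around each point of a finite planar set, draw the disk that reaches its nearest neighbor. The intersection graph of these disks is the sphere-of-influence graph of the set. We prove that recognizing such graphs is complete for the existential theory of the reals, both for open and for closed disks, even when the input is planar and has bounded degree. We also show that some of these graphs need exponentially many digits in every integer realization.

## 1 Introduction

Many methods in pattern recognition begin by joining those points of a sample that are close to each other. In 1980, Toussaint [19] proposed a rule that needs no distance threshold. Each point $v$ receives a radius $r_v$, the distance to its nearest neighbor. Two points $u,v$ are adjacent in the *open sphere-of-influence graph* (SIG) if $|uv|<r_u+r_v$, and in the *closed* SIG if $|uv|\le r_u+r_v$.

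The central question about these graphs is to describe which abstract graphs arise in this way [6, 7]. We settle its algorithmic form. To our knowledge, not even NP-hardness of the recognition problem was known.

### 1.1 Summary of the results

- We prove that recognizing open SIGs and recognizing closed SIGs are both ∃ℝ-complete, even for planar graphs of maximum degree at most 17. In the open case the graphs are also triangle-free (Theorem 3.1). Hence neither class has a polynomial-time checkable certificate of membership unless NP = ∃ℝ.
- We construct SIGs that have integer realizations, all of which need doubly exponential coordinates (Corollary 5.1).

### 1.2 Related work

Harary, Jacobson, Lipman and McMorris [6] studied SIGs as an abstract graph class. The class is not hereditary. Jacobson, Lipman and McMorris [9] characterized its trees; for example, a tree is a closed SIG exactly when it has a perfect matching. Lipman [12] studied integer realizations. Much of the other work bounds the number of edges [2, 7]. Jabuka [8] considered a different decision problem, in which a metric is part of the input and must be embedded in an $\ell_1$-space of arbitrary dimension.

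Recognition is NP-hard for nearest neighbor graphs [5] and unit disk graphs [3]. It is ∃ℝ-complete for unit disk graphs and disk graphs [11, 15], and for penny graphs [13]. See [17] for a survey of ∃ℝ. These results do not carry over to SIGs, whose radii are determined by the points and may vary without bound.

Our reduction stores numbers in radii and uses three existing ideas. Angle sums around a disk are a standard tool for circle packings [18]. A crossing can be replaced by three arithmetic constraints, as shown for addition by Dobbins, Kleist, Miltzow and Rzążewski [4]. Computing with Taylor expansions at a doubly exponentially small scale is the method of Miltzow and Schmiermann [16]. The main new ingredient is a fixed graph that forces a strict inequality between two radii, with no error term (Lemma 3.4).

## 2 Preliminaries

### Sphere-of-influence graphs

We fix one of the two variants and treat both together. A *realization* of $G$ is a planar point set whose SIG is $G$. We use the same letter for a vertex, its point and its disk.

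In a realization, $|uv|\ge r_u$ for all $u\ne v$, and every vertex is adjacent to its nearest neighbors. In both variants, if $w$ is adjacent to $u$ and not to $v$, then
$$|wu|-r_u<|wv|-r_v. \tag{1}$$

The first lemma is a version of the known fact that triangle-free disk graphs are planar [14].

**Lemma 2.1.** *In a realization, the straight-line drawing of a triangle-free induced subgraph is plane.*

*Proof.* If a vertex $c$ lies inside an edge $ab$, then $r_a+r_b\ge|ac|+|cb|\ge r_a+r_b$. So $c$ is a nearest neighbor of both $a$ and $b$, which gives a triangle. If edges $ab$ and $cd$ cross, then $|ac|+|bd|\le|ab|+|cd|$, so $ac$ or $bd$ is an edge. Likewise $ad$ or $bc$ is an edge. Each of the four combinations gives a triangle. ∎

For two disks $u,v$, let $K(u,v)=\{z:|zu|-r_u<|zv|-r_v\}$.

**Lemma 2.2.** *Let $r_u\le r_v$. Then $K(u,v)$ is convex, and it contains $u$ unless it is empty. If $z\notin K(u,v)$, then the segment $zv$ misses $K(u,v)$.*

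*Proof.* Put $d=r_v-r_u\ge0$. The defining inequality is equivalent to $2d|zu|+d^2<|zv|^2-|zu|^2$, whose right side is affine in $z$. This gives convexity. If the set is nonempty, then $|uv|>d$, so it contains $u$. Finally, moving $z$ toward $v$ decreases $|zv|$ at least as fast as $|zu|$. ∎

### Angles around a disk

In a triangle with sides $A,B,C$, the angle opposite $C$ has cosine
$$h(A,B,C)=\frac{A^2+B^2-C^2}{2AB}.$$
The derivative $\partial h/\partial B$ has the sign of $B^2+C^2-A^2$, and symmetrically for $A$. Define
$$\theta_\rho(x,y)=\arccos h(\rho+x,\rho+y,x+y)=2\arcsin\sqrt{\frac{xy}{(\rho+x)(\rho+y)}},$$
$$\omega_\rho(x)=\arccos h(\rho,\rho+x,\rho+x)=\arccos\frac{\rho}{2(\rho+x)}.$$
For $X=(x_1,\dots,x_j)$ with $j\ge3$, let
$$\Phi_\rho(X)=\omega_\rho(x_1)+\sum_{i<j}\theta_\rho(x_i,x_{i+1})+\omega_\rho(x_j).$$

To interpret this sum, take two disks of radius $\rho$ that pass through each other's centers. Place a chain of tangent disks with radii $X$ around one of them, starting with a disk tangent to both. The last disk is also tangent to both when $\Phi_\rho(X)=2\pi$.

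The function $\Phi$ has positive derivatives in the $x_i$. As $\rho$ grows, it decreases from $j\pi$ to $2\pi/3$ with negative derivative. So $\Phi_\rho(X)=2\pi$ has a unique solution $\rho=R(X)$. The function $R$ is analytic, homogeneous of degree one, invariant under reversal of $X$, and has positive partial derivatives.

Let $\kappa_l=R(1,\dots,1)$ with $l+2$ arguments. Direct substitution gives $\kappa_1=1/3$. We have $\kappa_2<1$, because $2\arccos(1/4)+\pi<2\pi$. As $l\to\infty$, the equation $2\omega_{\kappa_l}(1)+2(l+1)\arcsin\frac1{1+\kappa_l}=2\pi$ gives $\kappa_l\sim 3l/(2\pi)$.

### The existential theory of the reals

The class ∃ℝ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. It contains NP.

An instance of ETR-INV is a set of equations of the forms $x=1$, $x+y=z$ and $xy=1$. Deciding whether it has a solution in $[1/2,2]^n$ is ∃ℝ-complete [1]. We write the equations and the range conditions as a list of inequalities $g(x)\ge0$, where each $g$ is one of
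$$\pm(x-1),\quad \pm(x+y-z),\quad \pm(xy-1),\quad 2x-1,\quad 2-x.$$

**Lemma 2.3.** *There is an integer $k\ge1$, linear in the size of the instance, with the following property. If the instance is unsatisfiable, then every $x\in[0,3]^n$ has $g(x)\le-2^{-2^k}$ for some listed $g$.*

*Proof.* We use a theorem of Jeronimo, Perrucci and Tsigaridas [10]. Take a compact connected set in $\mathbb R^N$, $N\ge2$, defined by $m$ weak polynomial inequalities, and an objective polynomial. Suppose that all these polynomials have degree at most two and integer coefficients of absolute value at most $H$. Then a nonzero minimum of the objective has absolute value at least
$$\big(2^{4+N/2}\max\{H,2N+2m\}\big)^{-N4^N}.$$
Apply this to the objective $w$ on the set of $(x,w)\in[0,3]^n\times[0,9]$ with $g(x)+w\ge0$ for all listed $g$. This set is connected, since every point can be raised to $w=9$. ∎

## 3 Networks of disks

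Our main theorem is the following.

**Theorem 3.1.** *For each variant, there is a polynomial-time reduction from ETR-INV to SIG recognition. Its output is planar and has maximum degree at most 17. In the open variant it is triangle-free. Consequently, both recognition problems are ∃ℝ-complete.*

This section describes how a graph can impose inequalities on its radii. Section 4 assembles these inequalities into the reduction.

### 3.1 The blocks

For $k\ge0$ and $l\ge1$, the *block* $B(k,l)$ consists of

- the cycle $Z=(p,s,b_1,\dots,b_l,s')$;
- the path $(p,q,t,u,b_1)$;
- if $k\ge1$, the path $(s,c_0,a_1,c_1,\dots,a_k,c_k,s')$ and the edges $pa_1,\dots,pa_k$.

The *rim* is $Z$ if $k=0$. Otherwise it is the cycle formed by the last path and $(s,b_1,\dots,b_l,s')$. We use three kinds of blocks, each with distinguished *ports* on its rim.

| Name | Block | Ports |
|---|---|---|
| wire | $B(1,1)$ | $a=a_1$ and $b=b_1$ |
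| balance | $B(2,2)$ | $s,a_1,a_2,s',b_2,b_1$ |
| fan | $B(0,l)$ | $p$ and the *front ports* $s,b_1,\dots,b_l,s'$ |

In the intended picture, $p$ and $q$ are equal disks through each other's centers, and $s,s'$ sit in the two notches between them. The $a_i$ must be small enough to fit around $p$. The $b_j$ must be large enough to close a ring around $q$. The small disks $c_i,t,u$ only fix the topology.

Every block is triangle-free and 2-connected. For $k\ge1$ it is a subdivided wheel with center $p$, and for $k=0$ it is a theta graph. So all its plane drawings have the same facial cycles. The rim bounds a face, the *rim face*, and no other face is incident with all ports.

### 3.2 The networks

A *network* $\mathcal N$ has three kinds of nodes: *hubs*, fans and balances. Its *sites* are the hubs and the ports of the fans and balances. Sites at different nodes are joined by directed *links*. A hub has between two and five links. A port has one link, except that $s$ and $s'$ in a balance have two. In a *plane* network, the links do not cross, and they leave each block in the order of the ports along its rim.

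Every site has a positive *base value*, subject to three rules:

- The ports of a balance have equal base values.
- The front ports of a fan have a common base value, and $p$ has $\kappa_l$ times that value.
- Base values do not decrease along a link.

We will use only a fixed finite set of base values and of fan sizes.

An assignment $x$ of positive numbers to the sites is *valid* if

- $x_v<x_w$ for every link $v\to w$;
- $x_p<R(x_s,x_{b_1},\dots,x_{b_l},x_{s'})$ for every fan;
- $R(x_s,x_{a_1},x_{a_2},x_{s'})<R(x_s,x_{b_1},x_{b_2},x_{s'})$ for every balance.

The network is *feasible* if it has valid assignments arbitrarily close to the base values.

To obtain a graph, replace every link $v\to w$ by a chain of $L\ge3$ wires. The port $b$ of each wire is the port $a$ of the next, the first port $a$ is $v$, and the last port $b$ is $w$. Call the resulting triangle-free graph $H$. The graph $G(\mathcal N)$ arises from $H$ by two additions.

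- Each vertex $t$ gets two pendant *leaves* in the open variant, and one in the closed variant.
- Each vertex $v$ of $H$, other than the vertices $p,q,t$ of the blocks, gets an *anchor*. This is a new path $(v,v',v'')$, together with the edge $vv''$ in the closed variant.

If $\mathcal N$ is plane, then $G(\mathcal N)$ is planar. Each wire gives each of its ports three neighbors, so the maximum degree is at most $5\cdot3+2=17$.

### 3.3 From points to inequalities

Throughout this subsection, $\mathcal N$ is 2-connected and we fix a realization of $G(\mathcal N)$.

**Lemma 3.2.** *In every block, $r_q=|pq|\ge r_p$.*

*Proof.* The only neighbors of $q$ are $p$ and $t$. Suppose that $t$ is a nearest neighbor of $q$. Every leaf $\ell$ of $t$ also has nearest neighbor $t$.

In the closed variant, $|q\ell|\le|qt|+|t\ell|=r_q+r_\ell$ makes $q$ adjacent to $\ell$, which is false. In the open variant, $q$ and the two leaves are pairwise nonadjacent. Then $t$ lies strictly between any two of these three points, which is impossible. So $p$ is the nearest neighbor of $q$. ∎

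By Lemma 2.1, the straight-line drawing of $H$ is plane. Call a block *regular* if $q$ lies inside the polygon $Z$ and the edges to $q,s,a_1,\dots,a_k,s'$ leave $p$ in this cyclic order, in either orientation.

**Lemma 3.3.** *All blocks except at most one are regular.*

*Proof.* Let $B$ be a block. We first check that $H-V(B)$ is connected. Deleting a fan or a balance deletes one node of $\mathcal N$. Deleting a wire cuts one link, and may also delete a hub or one port of a node. The unaffected nodes stay connected because $\mathcal N$ is 2-connected. A block that loses one port stays connected, and every remaining piece is attached to an unaffected node.

Every port of $B$ has a neighbor in $H-V(B)$. Hence $H-V(B)$ lies in the rim face $F_B$.

Suppose that $F_B$ is unbounded. The side of $Z$ that contains $q$ consists of two other faces of $B$, so it is bounded. The cyclic order at $p$ is fixed by the facial cycles. Thus $B$ is regular.

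Suppose that $F_B$ is bounded, and let $B'$ be another block. Then $B'$ lies in the closure of $F_B$, so the exterior of the rim of $B$ lies in the unbounded face of $B'$. This exterior contains the vertex $q$ of $B$, which lies in $F_{B'}$. Hence $F_{B'}$ is unbounded. ∎

**Lemma 3.4.** *In a regular wire, $r_a<r_b$.*

*Proof.* Choose coordinates with $p=(-\frac12,0)$ and $q=(\frac12,0)$, so that $r_p\le r_q=1$. The vertices $s,s'$ are adjacent to $p$ and not to $q$. By (1), they lie strictly to the left of the vertical axis.

The quadrilateral $Z$ is contained in the union of the triangles $pss'$ and $bss'$. Therefore $q$ lies in $bss'$, and $b$ lies to the right of the vertical axis.

We claim that $r_b>1$. Otherwise, by (1) and Lemma 2.2, the convex set $K(b,q)$ contains $s,s',b$, and hence $q$. This gives $|qb|<r_b-1\le0$, which is absurd.

Now suppose that $r_a\ge r_b$. Let $\bar b$ be the reflection of the disk $b$ in the vertical axis, and let $K=K(\bar b,a)$. The points $s,s'$ are adjacent to $b$ and not to $a$, and they are closer to $\bar b$ than to $b$. So the convex set $K$ contains $s,s'$ and $\bar b$. On the other hand,
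$$|p\bar b|-r_b=|qb|-r_b\ge1\ge r_p\ge|pa|-r_a.$$
Thus $p\notin K$, and the segment $pa$ misses $K$.

The rays $ps$ and $ps'$ bound two sectors. By regularity, one contains $a$ and the other contains $q$.

*Case 1: the sector containing $a$ has angle less than $\pi$.* The segment $pa$ misses the segment $ss'\subseteq K$, so $a$ lies in the triangle $pss'$. Since $r_p\le1<r_b\le r_a$, the set $K(p,a)$ is convex. It contains $s,s'$ by (1), hence $p$, and hence $a$. This gives $|ap|<r_p-r_a<0$, a contradiction.

*Case 2: the sector containing $q$ has angle at most $\pi$.* Then the segment $ss'$ meets the horizontal axis at $p$ or to the right of $p$. Write $q=\nu b+(1-\nu)z$ with $z$ on the segment $ss'$ and $0\le\nu\le1$. The point $\nu\bar b+(1-\nu)z$ belongs to $K$. Since $z$ is left of the vertical axis, this point lies on the horizontal axis, at $p$ or to the left of $p$. By convexity $p\in K$, a contradiction. ∎

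**Lemma 3.5.** *Consider a regular block, and put $\rho=r_q$.*

1. *Let $X$ be a list of upper bounds on the radii of $s,b_1,\dots,b_l,s'$. If all entries of $X$ are equal, or if $R(X)<\min X$, then $\rho\le R(X)$.*
2. *Let $k\ge1$, and let $X$ be a list of positive lower bounds on the radii of $s,a_1,\dots,a_k,s'$. If $R(X)<\min X$, then $\rho\ge R(X)$.*

*Proof.* (1) Suppose that $\rho>R(X)$. Scale the picture down so that $\rho$ is only slightly larger than $R(X)$. The upper bounds remain valid, and now either all entries of $X$ are equal or $\rho\le\min X$.

Increase the radius of each listed disk to its bound, and move its center away from $q$ by the same amount. The new disk contains the old one and does not overlap $q$. The angles at $q$ are unchanged.

Take consecutive disks with new radii $x,y$. Their distances from $q$ are $A\ge A_0=\rho+x$ and $B\ge B_0=\rho+y$. Their mutual distance is at most $C=x+y$. We claim that
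$$h(A,B,C)\ge h(A_0,B_0,C).$$
Scaling $A$ and $B$ down by a common factor decreases $h$, so by symmetry we may assume $A=A_0$. Our assumption on $X$ gives $A_0=B_0$ or $A_0\le C$. In both cases $\partial h/\partial B\ge0$ for $B\ge B_0$, which proves the claim. So the two disks subtend an angle of at most $\theta_\rho(x,y)$ at $q$.

For the first disk, of radius $x$, we have $|qp|=\rho$ and $|ps|\le\rho+x\le|qs|$. The same derivative test gives $\angle pqs\le\omega_\rho(x)$. The last disk is treated likewise.

Since $q$ was inside $Z$, these angles sum to at least $2\pi$. Thus $\Phi_\rho(X)\ge2\pi$, contrary to $\rho>R(X)$.

(2) Suppose that $\rho<R(X)$, so that $\rho<\min X$. Decrease the radius of each listed disk to its bound, and move its center toward $p$ by the same amount. The center does not reach $p$, since its distance from $p$ was at least the old radius. The new disk lies in the old one, and the angles at $p$ are unchanged.

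Consecutive disks with new radii $x,y$ are at distance at least $C=x+y$ from each other. Their distances from $p$ are $A\le\rho+x\le C$ and $B\le\rho+y\le C$. In this range $h$ increases in $A$ and in $B$. So they subtend an angle of at least $\theta_\rho(x,y)$ at $p$. Similarly, $|ps|\le\rho+x\le|qs|$ gives $\angle qps\ge\omega_\rho(x)$, and likewise for $s'$.

By the cyclic order at $p$, these angles sum to at most $2\pi$. Thus $\Phi_\rho(X)\le2\pi$, contrary to $\rho<R(X)$. ∎

### 3.4 From inequalities to points

Consider a family with one disk for each vertex of $H$ and each leaf. Call it *good* if the following hold.

- Adjacent disks overlap. Nonadjacent disks have positive distance, except that two leaves of the same $t$ are tangent.
- The disks $p,q$ of a block pass through each other's centers, and so do $t$ and each of its leaves. No other center lies in another disk.
- Every disk that gets an anchor has a boundary point outside all other disks.

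A good family yields a realization of $G(\mathcal N)$. Put $v'$ at the free boundary point of $v$, and put $v''$ just beyond $v'$ on the ray $vv'$. Then all nearest-neighbor distances equal the intended radii. The disks $v$ and $v''$ are tangent, so they are adjacent exactly in the closed variant.

**Tight pictures.** In a *tight picture* of a block, $p$ and $q$ have radius $\rho$ and centers $(-\rho/2,0)$ and $(\rho/2,0)$. The disks $s$ above and $s'$ below are tangent to both. The $a_i$ form a tangent chain from $s$ to $s'$ around $p$, and the $b_j$ form one around $q$. A fan or a balance has a tight picture whose port radii are its base values.

We add the remaining disks as follows. Each $c_i$ is a small disk in the outer cusp between its two neighbors, and it slightly overlaps both. Next choose a point of the circle $q$ close to its contact with $b_1$, on the side of $s$. Let $t$ be a much smaller disk tangent to $q$ there. Let $u$ be tangent to $b_1$, and tangent to $t$ at the point of $t$ farthest from $q$. The leaves have radius $r_t$, and their centers lie on the circle $t$, on the line through $t$ parallel to the common tangent of $t$ and $q$. They have positive distance from $q$, $u$ and $b_1$.

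Finally, enlarge $u$ slightly, and slightly dilate $t$ and its leaves about the center of $t$. The intersections of all these small disks survive small perturbations of the other disks.

**Lemma 3.6.** *There is a constant $\varepsilon_0>0$ with the following property. Let $a,b$ be disks of radii $\alpha<\beta$, separated by a gap of length $g$ with $0<g\le\varepsilon_0\alpha$. Then they extend to a good family for a wire, in which all new disks lie within distance $2g$ of the midpoint of the gap.*

*Proof.* Put $\rho=g/3$, and place $p,q$ on the segment $ab$, tangent to $a$ and $b$ respectively. Let $s,s'$ have radius $\sigma$ and be tangent to both $p$ and $q$. We have
$$|as|^2-(\alpha+\sigma)^2=3\rho(\alpha+\rho)-2\sigma(\alpha-\rho).$$
So $s$ misses $a$ exactly when
$$\sigma<f(\alpha):=\frac{3\rho(\alpha+\rho)}{2(\alpha-\rho)}.$$
Similarly, $s$ overlaps $b$ exactly when $\sigma>f(\beta)$. The function $f$ is decreasing, so we can choose $f(\beta)<\sigma<f(\alpha)$.

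Now move $p,q$ toward $a$ by a very small amount, and move $s,s'$ in the same direction by twice that amount. This gives the required intersections among the six disks.

Scale the picture by $1/\rho$. As $g/\alpha\to0$, it converges on bounded sets, uniformly in $\beta$, to a tight picture in which $a,b$ are half-planes and $s,s'$ have radius $3/2$ and centers $(0,\pm\sqrt6)$. So a fixed placement of the small disks in that picture works. ∎

**Lemma 3.7.** *For a fan or a balance, every valid assignment close to the base values is the list of port radii of a good family close to the tight picture.*

*Proof.* For a fan, let $\rho=x_p$. For a balance, choose $\rho$ strictly between the two sides of its inequality. Place $p,q,s,s'$ as in a tight picture, and keep the $a_i$ tangent to $p$ and the $b_j$ tangent to $q$.

The angle sum $\Phi_\rho$ around $q$ exceeds $2\pi$, so consecutive disks there can be made to overlap. In a balance, the angle sum around $p$ is less than $2\pi$, so consecutive disks there can be separated.

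Now make much smaller moves. Move each $a_i$ toward $p$, each $b_j$ away from $q$, and $s,s'$ in the direction from $q$ to $p$. ∎

**Lemma 3.8.** *There is a choice of $L$, polynomial in the size of the network, such that $G(\mathcal N)$ is a SIG for every feasible plane network $\mathcal N$.*

*Proof.* We begin with a picture of each node at its base values: a single disk for a hub, and the tight picture otherwise. For each link, we choose a ray from the center of its site. We require that disks of the site's radius, centered on the ray and not overlapping the site, keep a positive distance from the rest of the picture and from such disks on other rays.

- At a hub, use directions that differ by multiples of $72^\circ$.
- At a fan, use rays pointing away from $q$. The triangle formed by $q$ and two consecutive ports is acute at both ports, so moving outward on either ray increases the distance. Nonconsecutive rays enclose larger angles.
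- A balance with unit ports has $\rho\approx0.78$. Its ports are approximately $(0,\pm1.735)$ and $(\pm1.86,\pm1)$. Use direction $20^\circ$ at the port $(1.86,1)$ and direction $55^\circ$ at $(0,1.735)$, together with their reflections in the two axes. The relevant distances between centers all exceed $2.2$.

There are only finitely many node pictures. Fix a gap length $g>0$ that is much smaller than all their clearances and than $\varepsilon_0$ times the least base value.

Let $\mathcal N$ have size $n$. Take a polygonal drawing of $\mathcal N$ on a polynomial grid, magnify it, insert the node pictures, and round the corners. For every sufficiently large $S$, this represents the links by curves of length $S\cdot\mathrm{poly}(n)$ with the following properties. Each curve starts and ends along its rays, has very small curvature, and stays far from other curves away from the nodes. It also passes through an otherwise empty square of side $S$.

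Detours inside this square can add any length up to a constant times $S^2$. So we can choose polynomial $S$ and $L$ such that every curve carries exactly $L+1$ disks, counting its two sites, with consecutive gaps $g$. On a link $v\to w$, the first half of the disks have the base value of $v$ as radius, and the others have that of $w$.

Now take a valid assignment sufficiently close to the base values. Realize the fans and balances by Lemma 3.7. Perturb the radii along each link so that they strictly increase. All gaps remain between $0$ and $2g$, and Lemma 3.6 fills each of them with a wire. By the choice of $g$, these wires meet no other disks. The resulting family is good. ∎

## 4 The reduction

A *gadget* for an inequality is a fixed piece of network, attached by links to *terminal* hubs of base value 1. It is *correct* if it has two properties.

- **(S)** In a realization in which all its blocks are regular, including the wires on its links, the radii of the terminals satisfy the inequality.
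- **(C)** Every assignment to the terminals that is close to 1 and satisfies the inequality extends to a valid assignment. The extension can be chosen to tend to the base values as the terminal values tend to 1.

By Lemma 3.4, a link is a correct gadget for $x<y$.

We may temporarily allow hubs with more than five links. To remove one, move two consecutive links of the same direction to a new hub, join it to the old hub by a link in that direction, and repeat. The new hubs keep the base value of the old one. This *splitting* preserves (S), (C) and planarity. Subdividing a link by a hub preserves them too.

### 4.1 The windows

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\lambda\in(1,1+\varepsilon)$ with a correct plane gadget for $x<\lambda y$.*

*Proof.* Since $\kappa_l\to\infty$ and $\kappa_{l+1}/\kappa_l\to1$, there are $j,l$ with $\lambda=\kappa_l3^{-j}\in(1,1+\varepsilon)$.

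Take $j$ fans $B(0,1)$ followed by one fan $B(0,l)$, and let $p_i$ be the port $p$ of the $i$-th fan. Link all front ports of the $i$-th fan to a hub $h_i$, and give these sites base value $3^{1-i}$. With one more hub $h_0$ of base value 1, add the links
$$h_1\to y,\qquad h_{i+1}\to p_i\ \ (1\le i\le j),\qquad x\to h_0\to p_{j+1}.$$

By Lemmas 3.2 and 3.5(1), we have $r_{p_i}\le r_{h_i}/3$ for $i\le j$, and $r_{p_{j+1}}\le\kappa_l r_{h_{j+1}}$. This gives (S). For (C), start from $y$ and choose each value slightly below its upper bound. Then $p_{j+1}$ has a value close to $\lambda>1$, and we can put $h_0$ slightly above $x$. ∎

We call this gadget a *window*. The constant $\lambda$ is fixed in Section 4.4.

### 4.2 The means

For $x/y$ close to 1, the implicit function theorem defines analytic functions $M_1(x,y)$ and $M_2(x,y)$ by
$$R(x,M_1,M_1,y)=R(x,x,y,y),\qquad R(x,M_2,M_2,y)=R(x,y,x,y).$$
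Both are symmetric and homogeneous, and $M_i(x,x)=x$. Hence
$$M_i(x,y)=\sqrt{xy}\,\exp\psi_i\big(\log(x/y)\big),\qquad \psi_i(w)=\gamma_iw^2+O(w^4).$$

**Lemma 4.2.** $\gamma_1>\gamma_2$.

*Proof.* We have
$$\Phi_\rho(x,x,y,y)-\Phi_\rho(x,y,x,y)=\theta_\rho(x,x)+\theta_\rho(y,y)-2\theta_\rho(x,y).$$
Write $\theta_\rho(x,y)=2\arcsin(f(x)f(y))$ with $f(x)=\sqrt{x/(\rho+x)}$. Since $f'>0$ and the power series of $\arcsin$ has nonnegative coefficients, the mixed partial derivative of $\theta_\rho$ is positive.

So near $x=y=1$, the displayed difference is at least a positive constant times $(x-y)^2$. The derivatives of $\Phi$ in $\rho$ and in the radii are finite and nonzero. Therefore the same holds for $R(x,x,y,y)-R(x,y,x,y)$, and then for $M_1-M_2$. ∎

Choose $\zeta>0$ so small that $|\psi_i'|\le1/4$ on $[-\zeta,\zeta]$, and that $R(X)<\min X$ whenever $X$ has four entries within a factor $e^{2\zeta}$ of each other. This is possible because $\kappa_2<1$.

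Extend each $\psi_i$ continuously by a constant outside $[-\zeta,\zeta]$. Now $M_i$ is defined for all positive arguments, and it is an increasing bijection in each argument. We require $\lambda^2\le e^\zeta$.

**Lemma 4.3.** *There are correct gadgets for $m<M_i(x,y)$ and for $M_i(x,y)<m$, where $i=1,2$. For $i=1$ they are plane, with all three terminals on the outer face.*

*Proof.* For $m<M_1(x,y)$, take a balance and hubs $m',x^+,x^-,y^+,y^-$, all of base value 1. Add the links
$$m\to m',\qquad m'\to a_1,\qquad m'\to a_2,$$
$$b_1\to x^-\to s\to x^+\to x,\qquad b_2\to y^-\to s'\to y^+\to y.$$
Add windows for
$$x^+<\lambda x^-,\qquad y^+<\lambda y^-,\qquad x^-<\lambda y^-,\qquad y^-<\lambda x^-.$$
Around the rim, the links lead to $m',y^+,y^-,x^-,x^+$ in this order. The windows join consecutive hubs, so the gadget is plane. For $M_2$, use the links $b_1\to y^-$ and $b_2\to x^-$ instead of $b_1\to x^-$ and $b_2\to y^-$.

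To prove (S), put $\sigma=r_s$, $\sigma'=r_{s'}$ and $\mu=M_i(\sigma,\sigma')$. The links and windows give $\sigma<\lambda^2\sigma'$ and $\sigma'<\lambda^2\sigma$. The radii of $b_1,b_2$ are less than $\sigma,\sigma'$ if $i=1$, and less than $\sigma',\sigma$ if $i=2$. So Lemma 3.5(1) gives
$$r_q\le R(\sigma,\mu,\mu,\sigma').$$
If $r_m\ge\mu$, then both $a_1$ and $a_2$ have radius greater than $\mu$. Lemma 3.5(2), with lower bounds slightly above $\mu$, then contradicts this inequality. Hence $r_m<\mu<M_i(r_x,r_y)$.

To prove (C), give every site of the balance and every new hub a value very close to that of the terminal to which its links lead, respecting the directions. The balance inequality holds by continuity. The windows hold because these values are close to 1.

For $M_i(x,y)<m$, exchange $a_j$ with $b_j$, reverse the listed links, and exchange the terminals of every window. The same proof applies, with the two parts of Lemma 3.5 exchanged. ∎

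### 4.3 Edge crossings

Suppose that two links cross, and that all their ends have base value 1. Cut them at the crossing and introduce hubs $x,y,x',y',m$ of base value 1. The incoming halves end at $x$ and $y$, and the corresponding outgoing halves start at $x'$ and $y'$. Add the gadgets for
$$M_1(x,y)<m,\qquad m<M_1(x',y),\qquad m<M_1(x,y').$$
They can be drawn without crossings, with $m$ in the middle and $y',x,y,x'$ around it in this order. This is the cyclic order required by the crossing, up to reflection.

By monotonicity, the three inequalities imply $x<x'$ and $y<y'$. Conversely, if $x<x'$ and $y<y'$, then any $m$ slightly above $M_1(x,y)$ satisfies them. So this replacement preserves (S) and (C).

### 4.4 The terms

Let $D(m,y)$ be the unique $x$ with $M_1(x,y)=m$. It increases in $m$ and decreases in $y$. A *term* is an expression built from variables by $M_1$, $M_2$ and $D$.

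Every inequality $z<T$ or $T<z$, where $z$ is a variable and $T$ is a term, has a correct gadget. We construct it recursively with new hubs $z_1,z_2$:

- Replace $z<M_i(T_1,T_2)$ by $z_1<T_1$, $z_2<T_2$ and $z<M_i(z_1,z_2)$.
- Replace $z<D(T_1,T_2)$ by $z_1<T_1$, $T_2<z_2$ and $M_1(z,z_2)<z_1$.
- For $T<z$, reverse all these inequalities.

Property (S) follows from monotonicity. For (C), choose $z_1,z_2$ close to the values of $T_1,T_2$.

Reserve a variable $o$. By homogeneity, we can normalize its value to 1. Give a value $r$ close to 1 the *coordinate*
$$(\gamma_1-\gamma_2)\big(\log r+4\gamma_1\log^2r\big).$$
By Lemma 4.2, this is an increasing change of variable near 1. For arguments with coordinates $\xi,\eta$, substitution shows that the coordinates of $M_1$, $M_2$ and $D$ are, up to third-order errors,
$$\frac{\xi+\eta}2,\qquad \frac{\xi+\eta}2-(\xi-\eta)^2,\qquad 2\xi-\eta.$$

So, up to third-order errors, $D(o,y)$ is negation and $D(M_1(x,y),o)$ is addition. The difference of $M_1(x,o)$ and $M_2(x,o)$ is then squaring. Products follow from $2\xi\eta=(\xi+\eta)^2-\xi^2-\eta^2$.

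Consequently, let $P$ be any integer polynomial of degree at most two without constant term. There is a term $T_P$ whose coordinate is $2P$ plus a third-order error. We write $[P]$ for the constraint $o<T_P$.

Up to renaming variables, we will use a fixed finite list of polynomials. Hence there are constants $K\ge1$ and $\eta_0>0$, independent of $\lambda$, such that
$$P>K\eta^3\ \Longrightarrow\ [P]\ \Longrightarrow\ P>-K\eta^3 \tag{2}$$
whenever the arguments of $P$ have coordinates in $[0,\eta]$ and $\eta\le\eta_0$.

We now fix $\lambda$ by Lemma 4.1. We take it so close to 1 that $\lambda^2\le e^\zeta$, and that the coordinate increases on $[1,\lambda]$ and is at most $\min\{\eta_0,1/(12K)\}$ there.

### 4.5 The proof of Theorem 3.1

Take an instance of ETR-INV with $n$ variables. Let $k$ be as in Lemma 2.3, and put $\tau=2^{-2^k}$. We use the variables
$$o,\qquad y_0,\dots,y_k,\qquad w_0,\dots,w_k,\qquad \xi_1,\dots,\xi_n,$$
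and write $\delta=y_k$. Inside square brackets and in the calculations below, a variable stands for its coordinate. The system $\Sigma$ has the following constraints.

1. $o<y_k<\dots<y_0$, and the window $y_0<\lambda o$.
2. $o<\xi_i<\delta$ and $o<w_j<\delta$ for all $i,j$.
3. $[\,y_j^2-y_{j+1}\,]$ for $0\le j<k$.
4. $[\,\delta-8w_0\,]$, and $[\,w_j^2-\delta w_{j+1}\,]$ for $0\le j<k$.
5. $[\,\delta^2g(3\xi/\delta)+\delta w_k\,]$ for every listed polynomial $g$.

The expressions in item 5 are homogeneous quadratic polynomials.

**Lemma 4.4.** *If the instance is satisfiable, then $\Sigma$ has solutions with all values arbitrarily close to 1. If $\Sigma$ has any positive solution, then the instance is satisfiable, and that solution has $0<\delta<\tau$.*

*Proof.* Let $x$ satisfy the instance. Put $z_0=1/16$ and $z_{j+1}=z_j^2/2$. For small $y_0>0$, set
$$y_{j+1}=y_j^2/2,\qquad \xi_i=\delta x_i/3,\qquad w_j=\delta z_j.$$
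Items 1 and 2 hold. The polynomial in item 3 equals $y_j^2/2$. Those in items 4 and 5 are at least a positive multiple of $\delta^2$, where the multiple does not depend on $y_0$. By (2), all constraints hold when $y_0$ is small enough.

Conversely, take a solution of $\Sigma$. By items 1 and 2, all coordinates other than that of $o$ are positive and at most $\min\{\eta_0,1/(12K)\}$. Item 3 and (2) give
$$y_{j+1}<y_j^2+Ky_j^3\le2y_j^2.$$
Therefore $2\delta\le(6K)^{-2^k}$, and so $3K\delta\le\tau/2$.

Put $z_j=w_j/\delta$. Item 4 gives $z_0<1/8+K\delta$ and $z_{j+1}<z_j^2+K\delta$. Since $K\delta\le1/12$, induction yields
$$z_j\le8^{-2^j}+2K\delta.$$
The point $x=3\xi/\delta$ lies in $[0,3]^n$. By item 5, every listed $g$ satisfies
$$g(x)>-z_k-K\delta\ge-8^{-2^k}-3K\delta>-\tau.$$
By Lemma 2.3, the instance is satisfiable. ∎

We turn $\Sigma$ into a plane network. Take a hub of base value 1 for each variable, attach the gadgets, and split the hubs of large degree. Draw the result, treating each window as a single node with a plane interior. All links outside the windows have base value 1 at both ends. So every crossing can be replaced as in Section 4.3.

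Place two copies of this network side by side. This accounts for the exceptional block in Lemma 3.3. We then make the whole network 2-connected in two steps.

1. While it is disconnected, choose two components on a common face. Subdivide a link of each by a hub, and link both hubs to a new hub in that face.
2. Subdivide every link by a hub. In each face, add a new hub that receives a link from every subdivision hub on the boundary, once for each occurrence. Split the new hub into a tree.

In each step, the new hubs inside the faces get a common base value larger than all previous ones. All new links are directed toward the roots of these trees. So the additions preserve feasibility, and the set of base values remains fixed and finite.

The resulting network $\mathcal N$ is 2-connected. After deleting a hub of a face tree, every remaining piece of that tree is attached to the connected old network. The face trees and the subdivision hubs together form a connected graph. It stays connected after deleting one subdivision hub, because the old network has no loops. Since every old node has at least two links, deleting an old node or a subdivision hub does not disconnect $\mathcal N$ either.

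The reduction outputs $G(\mathcal N)$, with $L$ as in Lemma 3.8.

If the instance is satisfiable, then $\mathcal N$ is feasible by Lemma 4.4 and (C). By Lemma 3.8, $G(\mathcal N)$ is a SIG.

Conversely, suppose that $G(\mathcal N)$ has a realization. By Lemma 3.3, all blocks in one of the two copies are regular. By (S), the radii of the variables in that copy satisfy $\Sigma$. By Lemma 4.4, the instance is satisfiable.

### 4.6 The time and space complexity

The system $\Sigma$ has linearly many constraints, and each has a gadget of constant size. We can compute a drawing with polynomially many crossings, and each crossing also costs a constant. Thus $\mathcal N$ and $G(\mathcal N)$ are computed in polynomial time. The constants used in the construction do not depend on the input, and the reduction never computes the positions of the disks.

For membership in ∃ℝ, introduce two coordinates and a radius $r_v>0$ for each vertex. Require $r_v^2\le|uv|^2$ for all $u\ne v$, with equality for at least one $u$. Then compare $|uv|^2$ with $(r_u+r_v)^2$ for every pair, according to its adjacency. This is an existential formula of polynomial size. The proof of Theorem 3.1 is complete. ∎

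## 5 Integer realizations

**Corollary 5.1.** *There is a constant $c>0$ such that, in each variant and for infinitely many $n$, some $n$-vertex planar SIG has an integer realization, and every integer realization has a coordinate of absolute value at least $2^{2^{n^c}}$.*

*Proof.* Apply the construction to the instance $x=1$ with a large value of $k$. The number of vertices is polynomial in $k$.

In the realization of Section 3.4, the only tangent pairs are $v,v''$ in an anchor and the two leaves of a vertex $t$. Each pair forms a collinear triple with its common unique nearest neighbor, and these triples are disjoint. Perturb all points to rational positions while keeping these triples collinear. The graph does not change, and scaling gives an integer realization.

In any realization, Lemma 4.4 applies to one of the two copies. Its variables $\delta$ and $o$ have radii with
$$1<r_\delta^2/r_o^2<1+C\,2^{-2^k}$$
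for an absolute constant $C$. In an integer realization, both squared radii are integers. Hence $r_o^2>2^{2^k}/C$, which proves the bound. ∎

## 6 Conclusion

We have determined the complexity of recognizing open and closed sphere-of-influence graphs in the Euclidean plane. The hardness holds for planar graphs, although every planar graph is a disk graph by Koebe's theorem. It therefore comes from the nearest-neighbor rule for the radii.

Our proof uses plane topology in Lemma 3.3, and its networks contain many cycles. This leaves two questions.

**Open problem 6.1.** Is SIG recognition ∃ℝ-complete in every fixed dimension $d\ge3$?

**Open problem 6.2.** Can outerplanar SIGs be recognized in polynomial time?

## References

[1] M. Abrahamsen, A. Adamaszek and T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69, 2022.

[2] D. Avis and J. Horton. Remarks on the sphere of influence graph. *Ann. New York Acad. Sci.* 440, 1985.

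[3] H. Breu and D. G. Kirkpatrick. Unit disk graph recognition is NP-hard. *Comput. Geom.* 9, 1998.

[4] M. G. Dobbins, L. Kleist, T. Miltzow and P. Rzążewski. Completeness for the complexity class ∀∃ℝ and area-universality. *Discrete Comput. Geom.* 70, 2023.

[5] P. Eades and S. Whitesides. The logic engine and the realization problem for nearest neighbor graphs. *Theoret. Comput. Sci.* 169, 1996.

[6] F. Harary, M. S. Jacobson, M. J. Lipman and F. R. McMorris. Abstract sphere-of-influence graphs. *Math. Comput. Modelling* 17, 1993.

[7] D. Ismailescu, S. H. Kim and T. D. Park. An improved upper bound for the size of the sphere of influence graph. arXiv:2008.09183.

[8] S. Jabuka. NP-completeness of the $\ell_1$-embedding problem for simple graphs as sphere-of-influence graphs. arXiv:2512.20740.

[9] M. S. Jacobson, M. J. Lipman and F. R. McMorris. Trees that are sphere-of-influence graphs. *Appl. Math. Lett.* 8, 1995.

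[10] G. Jeronimo, D. Perrucci and E. Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. *SIAM J. Optim.* 23, 2013.

[11] R. J. Kang and T. Müller. Sphere and dot product representations of graphs. *Discrete Comput. Geom.* 47, 2012.

[12] M. J. Lipman. Integer realizations of sphere-of-influence graphs. *Congr. Numer.* 91, 63–70.

[13] A. Lubiw and M. Schaefer. Recognizing penny and marble graphs is hard for existential theory of the reals. arXiv:2508.10136.

[14] E. Malesińska, S. Piskorz and G. Weißenfels. On the chromatic number of disk graphs. *Networks* 32, 1998.

[15] C. McDiarmid and T. Müller. Integer realizations of disk and segment graphs. *J. Combin. Theory Ser. B* 103, 2013.

[16] T. Miltzow and R. F. Schmiermann. On classifying continuous constraint satisfaction problems. *TheoretiCS* 3, 2024.

[17] M. Schaefer, J. Cardinal and T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006.

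[18] K. Stephenson. *Introduction to Circle Packing.* Cambridge University Press, 2005.

[19] G. T. Toussaint. Pattern recognition and geometrical complexity. *Proc. 5th International Conference on Pattern Recognition*, 1980.
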